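\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ew}{\mathbf E}
\newcommand{\K}{\mathsf K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator*{\osc}{osc}

\title[Polymers on a strip and the open KPZ equation]{Universality of the open KPZ equation and of its stationary measure for directed polymers on a strip}
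\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider directed polymers on a strip with independent weights of general law, in the intermediate disorder regime. We prove that the free energy converges to the open KPZ equation for all real boundary parameters. For log-gamma weights, this settles a conjecture of Barraquand, Corwin and Yang. We then show that the approximation persists on arbitrarily long time scales. The stationary measure of the polymer converges to the one built from two Brownian motions reweighted by an exponential functional, and it is reached at a rate which is uniform in the scaling parameter. These results hold for finite-dimensional distributions under second moment assumptions only. Under a mild lower tail condition, the growth rate and the asymptotic variance of the free energy converge as well.
\end{abstract}

\maketitle

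\section{Introduction and main results}

\subsection{Preface}
The open Kardar--Parisi--Zhang (KPZ) equation describes an interface growing on an interval, with slopes prescribed at both ends. It was constructed as a scaling limit of the open asymmetric simple exclusion process (ASEP) in \cite{CS,Par19}. Its stationary measure is not Gaussian in general, but it is explicit: it is obtained by reweighting Brownian motion by an exponential functional \cite{CK,BKWW,BLD,DGR,SY}.

\bigskip
Directed polymers provide the other classical discretization of the KPZ equation. Barraquand, Corwin and Yang \cite{BCY} introduced the log-gamma polymer on a strip, computed its stationary measure, and showed that this measure has the expected Brownian scaling limit. They conjectured that the free energy itself converges to the open KPZ equation as a space-time process \cite[Conjecture 4.2]{BCY}.

\bigskip
There is a second question behind this conjecture. When the weights are not inverse gamma, no formula is available for the stationary measure of the polymer. One expects the same scaling limit, but convergence on bounded time intervals does not imply it, because the weak disorder limit has to be exchanged with the infinite time limit. The same difficulty arises for the growth rate of the free energy and for its long time fluctuations.

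\bigskip
In this paper we answer both questions for general weights. The exchange of limits rests on planarity. The rate at which the polymer forgets its initial condition is controlled by just four partition functions, which join the corners of a space-time rectangle, and these can be estimated by second moments.

\bigskip
Section \ref{s:kpz} recalls the facts that we use about the continuum equation. The polymer and the main results are presented in Section \ref{s:polymer}. We compare them with the literature in Section \ref{s:lit} and describe the proofs in Section \ref{s:outline}.

\subsection{The open KPZ equation}\label{s:kpz}
Fix $L>0$ and $u,v\in\R$, and let $\xi$ be a space-time white noise. With the conventions of \cite{CK}, the solution of the open KPZ equation on $[0,L]$ is $h=\log Z$, where
\begin{equation}\label{she}
\partial_tZ=\tfrac12\partial_{XX}Z+Z\xi,\qquad
\partial_XZ|_{X=0}=(u-\tfrac12)Z,\qquad
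\partial_XZ|_{X=L}=-(v-\tfrac12)Z .
\end{equation}
Let $r_t(X,Y)$ be the heat kernel of $\frac12\partial_{XX}$ with these boundary conditions. It is continuous and strictly positive for $t>0$.

\begin{proposition}[\cite{CS,Par19}]\label{p:she}
Let $f$ be a strictly positive continuous function on $[0,L]$. Then \eqref{she} has a unique mild solution with $Z(0,\cdot)=f$, and this solution is almost surely continuous and strictly positive.
\end{proposition}

Iterating the mild equation gives the chaos expansion
\begin{equation}\label{chaos}
Z(t,X)=r_tf(X)+\sum_{\ell\geq1}\int_{0<t_1<\dots<t_\ell<t}
r_{t_1}f(X_1)\prod_{i=1}^{\ell}r_{t_{i+1}-t_i}(X_{i+1},X_i)\,\xi(dt_i\,dX_i),
\end{equation}
where $(t_{\ell+1},X_{\ell+1})=(t,X)$. Random initial data are always independent of $\xi$.

\begin{definition}
Let $W$ and $B$ be independent Brownian motions on $[0,L]$, started from $0$, with variance $1/2$ per unit length and with drifts $0$ and $v$ respectively. We write $\mathsf P_L^{u,v}$ for the law of $W-B$ under the probability measure with density proportional to
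\[
\Big(\int_0^Le^{2B(X)}\,dX\Big)^{-(u+v)} .
\]
\end{definition}

\begin{proposition}[\cite{DGR,SY}]\label{p:stat}
For all $u,v\in\R$, if $h(0,\cdot)\sim\mathsf P_L^{u,v}$, then $h(t,\cdot)-h(t,0)\sim\mathsf P_L^{u,v}$ for all $t\geq0$.
\end{proposition}

This statement was predicted in \cite{BLD}, and the case $u+v\geq0$ goes back to \cite{CK,BKWW}. We denote by $h^*$ the solution started from $\mathsf P_L^{u,v}$.

\subsection{Directed polymers on a strip}\label{s:polymer}

\subsubsection{The models}
We parametrize the strip $\{(i,j)\in\Z^2:j\leq i\leq j+N\}$ by $n=i+j$ and $x=i-j$. It becomes
\[
\Lambda=\{(n,x):n\in\Z,\ x\in\Lambda_n\},\qquad
\Lambda_n=\{x\in\{0,\dots,N\}:n+x\text{ is even}\}.
\]
We call $\Lambda_n$ the row $n$, and we write $\partial=\{0,N\}$. The sites of $\Lambda$ carry independent positive weights $\omega(n,x)$. Their law is one of three, according to whether $x=0$, $0<x<N$ (the bulk) or $x=N$. The partition function at $(n,x)$ is $\omega(n,x)$ times the sum of its values at those sites $(n-1,x\pm1)$ which lie in $\Lambda$.

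Let $\bar\omega$ be the mean of a bulk weight. Put $\eta=\omega/\bar\omega$ in the bulk and $\eta=\omega/(2\bar\omega)$ on $\partial$. After division by $(2\bar\omega)^n$, the partition function solves
\begin{equation}\label{rec}
z(n,x)=\eta(n,x)\sum_yQ(x,y)\,z(n-1,y).
\end{equation}
Here $Q$ is the kernel of the reflecting walk: $Q(x,x\pm1)=\frac12$ in the bulk and $Q(0,1)=Q(N,N-1)=1$. This kernel is reversible for the weights $m(x)=1-\frac12\one_\partial(x)$.

\begin{definition}
A \emph{down-right path} is a map $\gamma:\{0,\dots,N\}\to\Z$ with $\gamma(0)=0$ and $|\gamma(x+1)-\gamma(x)|=1$. The solution with initial data $f:\{0,\dots,N\}\to(0,\infty)$ on $\gamma$ is defined by $z(n,x)=f(x)$ for $n\leq\gamma(x)$, and by \eqref{rec} for $n>\gamma(x)$. The data $f$ are independent of the weights. A \emph{stationary measure along $\gamma$} is an invariant law of the Markov chain
\[
\big(\log z(\gamma(x)+2k,x)-\log z(2k,0)\big)_{0\leq x\leq N},\qquad k\geq0.
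\]
\end{definition}

The choice $\gamma(x)=x$ prescribes the data on the line $j=0$. The choice $\gamma(x)=-(x\bmod2)$ prescribes them on the row $0$.

\subsubsection{The scaling}
Throughout, $\e=L/N$ tends to $0$ and the laws of the weights depend on $\e$. Set
\[
a(x)=\E\eta(n,x),\qquad \zeta(n,x)=\frac{\eta(n,x)}{a(x)}-1,\qquad s(x)^2=\E\zeta(n,x)^2,\qquad s_\partial^2=s(0)^2+s(N)^2 .
\]
Thus $a=1$ in the bulk. Our standing assumptions involve two moments.
\begin{itemize}
\item[(H1)] In the bulk, $s^2/\e\to\frac12$, and $\e^{-1}\E[\zeta^2;|\zeta|>\delta/\e]\to0$ for every $\delta>0$.
\item[(H2)] We have $a(0)=1-(u-\frac12)\e+o(\e)$, $a(N)=1-(v-\frac12)\e+o(\e)$ and $s_\partial^2\log(1/\e)\to0$.
\end{itemize}
For uniform convergence we also need higher moments. For moments of the free energy we need a lower tail condition.
\begin{itemize}
\item[(M)] There is $b>0$ such that, for each $p\geq2$ and all small $\e$, we have $\|\zeta\|_p\leq C_p\sqrt\e$ in the bulk and $\|\zeta\|_p\leq C_p\e^b$ on $\partial$.
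\item[(T)] At every site, $\E[\log^4(1+\zeta);\zeta<-\frac12]\leq Cs^2$.
\end{itemize}

\begin{remark}
Let $\chi$ be centered with variance $1$. If $\chi$ is bounded below, the bulk weights $1+\sqrt{\e/2}\,\chi$ satisfy (H1) and (T) without further moments. If $\chi$ has exponential moments near the origin, the bulk weights $\exp(\sqrt{\e/2}\,\chi)$ also satisfy (M). The boundary weights may be deterministic, and they may also be much noisier than the bulk weights.
\end{remark}

\subsubsection{The results}
We view a function on $\Lambda$ as a function of $(t,X)=(\e^2n,\e x)$, interpolating linearly in $n$ and then in $x$. By \emph{finite-dimensional convergence} we mean joint convergence in law of the values at finitely many sites $(n_i,x_i)\in\Lambda$, whenever each $(\e^2n_i,\e x_i)$ converges.

Our first result concerns bounded time intervals.

\begin{theorem}\label{t:dyn}
Assume (H1) and (H2). Let $z$ have initial data $f_\e$ on an arbitrary down-right path $\gamma_\e$. Suppose that $\log f_\e$ converges in law to $h_0$ in $C([0,L])$, and let $h$ solve the open KPZ equation with $h(0,\cdot)=h_0$. Then $\log z$ converges to $h$ in the finite-dimensional sense on $(0,\infty)\times[0,L]$. If (M) also holds, then it converges in law in $C([0,T]\times[0,L])$ for every $T$.
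\end{theorem}

The log-gamma polymer on a strip has inverse gamma weights, with shape parameters $\alpha+u$ at $x=0$, $2\alpha$ in the bulk and $\alpha+v$ at $x=N$. Write $H(i,j)$ for the logarithm of its partition function, with initial data on the line $j=0$. The next statement is the convergence conjectured in \cite[Conjecture 4.2]{BCY}.

\begin{corollary}\label{c:lg}
Let $u,v\in\R$ and $\alpha=\frac12+\e^{-1}$. Define by interpolation
\[
h_\e(t,X)=H(i,j)-(i+j)\log\e,\qquad j=\frac{t}{2\e^2},\quad i=j+\frac X\e .
\]
If $h_\e(0,\cdot)$ converges in law to $h_0$ in $C([0,L])$, then $h_\e$ converges in law in $C([0,T]\times[0,L])$, for every $T$, to the solution of the open KPZ equation started from $h_0$.
\end{corollary}

Theorem \ref{t:dyn} and Corollary \ref{c:lg} are proven in Section \ref{s:proof1}. Our second result is the universality of the stationary measure. We write $\osc$ for the supremum minus the infimum.

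\begin{theorem}\label{t:stat}
Assume (H1) and (H2). There are $C,c>0$ such that (i) holds for all small $\e$.
\begin{itemize}
\item[(i)] Almost surely, \eqref{rec} has exactly one positive solution $z^*$ on all of $\Lambda$ with $z^*(0,0)=1$. The law of $\log z^*$ along a down-right path is the unique stationary measure along that path. For each $t>0$, outside an event of probability at most $Ce^{-ct}$, every solution $z$ with positive initial data satisfies
\[
\osc_{(n,x)\in\Lambda,\ n\geq t\e^{-2}}\ \log\frac{z(n,x)}{z^*(n,x)}\leq Ce^{-ct}.
\]
\end{itemize}
Moreover, the following limits hold as $\e\to0$. They hold in the finite-dimensional sense, and locally uniformly in law if (M) is satisfied.
\begin{itemize}
\item[(ii)] The field $\log z^*$ converges to $h^*$ on $[0,\infty)\times[0,L]$. The stationary measure along any sequence of down-right paths converges to $\mathsf P_L^{u,v}$.
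\item[(iii)] For arbitrary positive initial data and any even integers $n_\e$ with $\e^2n_\e\to\infty$, the field $\log z(n_\e+\cdot,\cdot)-\log z(n_\e,0)$ converges to $h^*$.
\end{itemize}
\end{theorem}

Our last result concerns the total free energy. Put
\[
\cZ_n=\sum_{x\in\Lambda_n}m(x)z(n,x),\qquad
F(t)=\log\int_0^Le^{h^*(t,X)}dX-\log\int_0^Le^{h^*(0,X)}dX ,
\]
and define $\cZ_n^*$ from $z^*$ in the same way.

\begin{theorem}\label{t:growth}
Assume (H1), (H2) and (T). The constants $\lambda=\E F(1)$ and $\sigma^2=\lim_{k\to\infty}k^{-1}\Var F(k)$, with $k$ an integer, are well defined and finite.
\begin{itemize}
\item[(i)] For small $\e$, the almost sure limit $\lambda_\e=\lim_nn^{-1}\log\cZ_n^*$ and the limit $\sigma_\e^2=\lim_nn^{-1}\Var\log(\cZ_n^*/\cZ_0^*)$ exist. As $\e\to0$,
\[
\e^{-2}\lambda_\e\to\lambda,\qquad \e^{-2}\sigma_\e^2\to\sigma^2 .
\]
\item[(ii)] Let $t_\e=\e^2n_\e\to\infty$, at any speed. For arbitrary positive initial data on the row $0$,
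\[
t_\e^{-1/2}\big(\log(\cZ_{n_\e}/\cZ_0)-n_\e\lambda_\e\big)\Longrightarrow\mathcal N(0,\sigma^2).
\]
\end{itemize}
\end{theorem}

Theorems \ref{t:stat} and \ref{t:growth} are proven in Section \ref{s:proof2}. The constant $\lambda$ is the growth rate of the open KPZ equation, which was computed in \cite{Bar}. Hence that formula also gives the first correction to the growth rate of every polymer in our class.

\begin{remark}
In all our statements $L$, $u$ and $v$ are finite and fixed. We claim no uniformity in $L$, and we do not treat Dirichlet boundary conditions. The limit of $\mathsf P_L^{u,v}$ as $L\to\infty$, with its three phases, is described by a theorem of Hariya and Yor \cite{HY}, as observed in \cite{BLD}.
\end{remark}

\subsection{Relation to previous work}\label{s:lit}

\subsubsection{Intermediate disorder limits}
Convergence of polymers to the KPZ equation on the line is due to \cite{AKQ}, and a general theory of limits of polynomial chaos was developed in \cite{CSZ}. The half-line was treated in \cite{Wu,Par22,BC}; see also \cite{HS} for joint limits of several log-gamma partition functions. Our proof of Theorem \ref{t:dyn} follows the chaos expansion method of these papers. To deal with two boundaries of arbitrary sign, we regard the boundary weights as an exponential functional of the reflecting walk. The condition on $s_\partial$ in (H2) keeps the boundary disorder below the scale at which it becomes marginally relevant for pinning models \cite{CSZ2}.

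\subsubsection{Stationary measures}
The convergence of stationary measures to $\mathsf P_L^{u,v}$ was known for open ASEP \cite{CK,BKWW,SY} and for the log-gamma polymer \cite[Proposition 4.5]{BCY}. These proofs start from an exact description of the discrete stationary measure, which is not available under (H1) and (H2).

For a fixed width, ergodicity and Gaussian fluctuations belong to the theory of products of positive random matrices \cite{Hen}. For the continuum equation, see \cite{KM,Par25} on an interval and \cite{Ros,GK} on a circle. As in \cite{Hen,Ros}, we use Birkhoff's contraction theorem. What is new here is a contraction rate and moment bounds that are uniform in $\e$ and need only two moments of the weights, together with (T) for the moment bounds.

\subsection{Outline and proof ideas}\label{s:outline}
Section \ref{s:dyn} proves Theorem \ref{t:dyn}. All second moments are bounded through one exponential functional of two independent reflecting walks. These bounds remove the boundary noise and control the chaos expansion.

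Section \ref{s:long} treats long times. Total positivity reduces the projective diameter of a transfer matrix to the cross-ratio of its four corner entries. The Paley--Zygmund and Harris inequalities show that this cross-ratio is bounded with positive probability, uniformly in $\e$. Negative moments of the free energy are obtained by counting the times at which a martingale loses half of its value. This device is in the spirit of Mueller's positivity argument \cite{Mue}, and the one-step estimate is close to one in \cite{CSY}.

Constants $C,c>0$ may depend on $L,u,v$, on the family of weights, and on parameters such as $T$ and $p$. They never depend on $\e$, which is always taken small enough.

\section{Convergence to the open KPZ equation}\label{s:dyn}

We assume (H1) and (H2) from now on. Let $S,S'$ be independent walks with kernel $Q$, and let $\Ew$ denote expectation over them. We write $q_n=Q^n$, $P(x,y)=a(x)Q(x,y)$ and $p_n=P^n$.

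\subsection{The reflecting walk}
Let $\kappa_t$ be the Neumann heat kernel of $\frac12\partial_{XX}$ on $[0,L]$.

\begin{lemma}\label{l:q}
Fix $0<\delta<T$ and let $0\leq n\leq n'\leq T\e^{-2}$.
\begin{itemize}
\item[(a)] We have $q_n(x,y)\leq C(n+1)^{-1/2}$.
\item[(b)] If $n+x\equiv n'+x'\equiv y\pmod 2$ and $d=|x-x'|+\sqrt{n'-n}$, then $|q_n(x,y)-q_{n'}(x',y)|\leq Cd/(n+1)$.
\item[(c)] Uniformly over $\e^2n\geq\delta$ and $n+x+y$ even, $\dfrac{q_n(x,y)}{2\e m(y)}-\kappa_{\e^2n}(\e x,\e y)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
The walk $S$ is the simple random walk on $\Z/2N\Z$, folded by $x\mapsto-x$. For $n+x+y$ even, Fourier inversion therefore gives
\[
q_n(x,y)=\frac{m(y)}N\sum_\theta\cos^n\theta\,\big[\cos((x-y)\theta)+\cos((x+y)\theta)\big],
\]
where $\theta$ runs over $\frac\pi N\Z\cap(-\frac\pi2,\frac\pi2]$. On this range $0\leq\cos\theta\leq e^{-\theta^2/2}$. Also, for $n\leq T\e^{-2}$,
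\[
\frac1N\sum_\theta e^{-n\theta^2/2}\leq\frac C{\sqrt{n+1}},\qquad
\frac1N\sum_\theta|\theta|e^{-n\theta^2/2}\leq\frac C{n+1}.
\]
The first bound gives (a). The second gives (b), because $1-\cos^k\theta\leq\sqrt k\,|\theta|$. Part (c) follows by dominated convergence to the cosine series of $\kappa$.
\end{proof}

We will also use the convolution bound
\begin{equation}\label{conv}
\sum_{g_1+\dots+g_\ell=n,\ g_i\geq0}\ \prod_{i=1}^\ell(g_i+1)^{-1/2}\leq\frac{C^\ell(n+\ell)^{\ell/2-1}}{\Gamma(\ell/2)} .
\end{equation}
It follows by comparing $(g+1)^{-1/2}$ with the Taylor coefficients of $(1-w)^{-1/2}$.

\begin{lemma}\label{l:llt}
Uniformly over $\delta\leq\e^2n\leq T$ and $n+x+y$ even,
\[
\frac{p_n(x,y)}{2\e m(y)}-r_{\e^2n}(\e x,\e y)\to0 .
\]
\end{lemma}

\begin{proof}
We have $p_n(x,y)=\Ew_x[\prod_{j<n}a(S_j);S_n=y]$. Write $a=1+(a-1)$ and expand the product. The term of order $0$ is $q_n(x,y)$, and the term of order $\ell\geq1$ is
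\[
\sum_{0\leq j_1<\dots<j_\ell<n}\ \sum_{y_1,\dots,y_\ell\in\partial}
q_{j_1}(x,y_1)\prod_{i=1}^\ell(a(y_i)-1)\,q_{j_{i+1}-j_i}(y_i,y_{i+1}),
\]
where $(j_{\ell+1},y_{\ell+1})=(n,y)$. By (H2), Lemma \ref{l:q}(a) and \eqref{conv}, this term is at most $\e C^{\ell+1}/\Gamma(\frac{\ell+1}2)$ in absolute value. By the same estimates, the part in which one of the $\ell+1$ time gaps is below $\delta'\e^{-2}$ is $O(\e\sqrt{\delta'})$ for fixed $\ell$.

On the remaining part we apply Lemma \ref{l:q}(c). Note that $m=\frac12$ on $\partial$ and that each $j_i$ runs over one parity class. After division by $2\e m(y)$, we obtain a Riemann sum for the $\ell$-th term in the iteration of
\[
r_t(X,Y)=\kappa_t(X,Y)-\sum_{Y'\in\{0,L\}}\frac{A_{Y'}}2\int_0^t\kappa_{t'}(X,Y')\,r_{t-t'}(Y',Y)\,dt',
\]
with $A_0=u-\frac12$ and $A_L=v-\frac12$. This is Duhamel's formula for the Robin kernel. Summing over $\ell$ proves the lemma.
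\end{proof}

\subsection{An exponential functional of two walks}
For $K\geq1$, define
\[
V(x,x')=K\big(\e\one_\partial(x)+\e\one_\partial(x')+s(x)^2\one_{x=x'}\big),\qquad
\cV_n=\sum_{j=0}^nV(S_j,S_j').
\]

\begin{lemma}\label{l:khas}
For fixed $K$ and $T$, all $n\leq T\e^{-2}$ and all $x,x',y,y'$,
\[
\Ew_{x,x'}\,e^{\cV_n}\leq C,\qquad
\Ew_{x,x'}\big[e^{\cV_n};S_n=y,\ S_n'=y'\big]\leq\frac C{n+1}.
\]
\end{lemma}

\begin{proof}
We use Khas'minskii's argument. By Lemma \ref{l:q}(a), uniformly in the starting points,
\[
\Ew_{x,x'}\cV_n\leq CK\big(\e\sqrt{n+1}+s_\partial^2\log(n+2)\big).
\]
By (H2), there is $\tau>0$ such that this is at most $\frac14$ for $n\leq\tau\e^{-2}$ and small $\e$. Since $V\leq1$, we have $e^{\cV_n}\leq\prod_j(1+2V(S_j,S_j'))$. Expanding the product and using the Markov property bounds its expectation by $\sum_{k\geq0}2^{-k}$. Cutting $[0,T\e^{-2}]$ into boundedly many such intervals gives the first bound.

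For the second bound, split $\cV_n$ at time $n/2$ and apply the Cauchy--Schwarz inequality. The Markov property, Lemma \ref{l:q}(a), and the first bound with $2K$ in place of $K$ give
\[
\Ew_{x,x'}\big[e^{2\cV_{\lfloor n/2\rfloor}};S_n=y,\ S_n'=y'\big]\leq\frac C{n+1}.
\]
The other half is reduced to this one by reversing both walks, which costs a factor at most $4$.
\end{proof}

For $k\leq n$, $x\in\Lambda_n$ and $y\in\Lambda_k$, define the transfer matrix
\[
\K_{k,n}(x,y)=\Ew_x\Big[\prod_{j=0}^{n-k-1}\eta(n-j,S_j);\ S_{n-k}=y\Big].
\]
A solution of \eqref{rec} satisfies $z(n,\cdot)=\K_{k,n}z(k,\cdot)$, and $\E\K_{k,n}=p_{n-k}$.

\begin{corollary}\label{c:second}
For $0\leq n-k\leq T\e^{-2}$,
\begin{equation}\label{second}
\E\K_{k,n}(x,y)^2\leq\frac C{n-k+1},\qquad
\Big\|\sum_y\K_{k,n}(x,y)\Big\|_2+\Big\|\sum_x\K_{k,n}(x,y)\Big\|_2\leq C .
\end{equation}
Moreover, for $n\leq T\e^{-2}$,
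\begin{equation}\label{pbounds}
\sum_yp_n(x,y)^2\leq\frac C{\sqrt{n+1}},\qquad c\leq\sum_xm(x)p_n(x,y)\leq C .
\end{equation}
\end{corollary}

\begin{proof}
Averaging the product of the weights of two paths gives
\[
\prod_ja(S_j)a(S_j')\big(1+s(S_j)^2\one_{S_j=S_j'}\big)\leq e^{\cV_{n-k}}
\]
for $K$ large enough. So \eqref{second} follows from Lemma \ref{l:khas}, after reversing the walks in the case of the sum over $x$. The upper bounds in \eqref{pbounds} follow from \eqref{second}. Finally, by reversibility,
\[
\sum_xm(x)p_n(x,y)=m(y)\,\Ew_y\prod_{j=1}^na(S_j).
\]
This is bounded below by Jensen's inequality, since $\log a\geq-C\e\one_\partial$.
\end{proof}

\subsection{Convergence of the chaos expansion}
In this subsection and the next, $f_\e$ is deterministic and converges uniformly to a continuous function $f>0$. We let $Z$ be the solution of \eqref{she} started from $f$, and we write $\gamma=\gamma_\e$. With $\nu=\min\{j\geq0:n-j\leq\gamma(S_j)\}$, we have
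\begin{equation}\label{fk}
z(n,x)=\Ew_x\Big[f_\e(S_\nu)\prod_{j<\nu}\eta(n-j,S_j)\Big],\qquad |\nu-n|\leq N\quad(n\geq0).
\end{equation}

We say that $(k,y)$ is \emph{above} $\gamma$ if $k>\gamma(y)$. Since $\gamma$ is $1$-Lipschitz, a path that starts above $\gamma$ stays above it as $n$ increases. For this reason, the Duhamel formulas below involve the unmodified kernels $p$ and $q$.

\begin{proposition}\label{p:fdd}
Let $\e^2n\to t>0$. Let $\mu_\e$ be probability measures on $\Lambda_n$ whose images under $x\mapsto\e x$ converge weakly to $\mu$. Then
\[
\sum_x\mu_\e(x)z(n,x)\Longrightarrow\int Z(t,X)\,\mu(dX).
\]
The convergence holds jointly for finitely many choices of $(n,\mu_\e)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the boundary noise.} Let $z^\circ$ be the conditional expectation of $z$ given the bulk weights. It is the solution obtained by setting $\zeta=0$ on $\partial$. Compute second moments from \eqref{fk}, and use $\prod(1+b_j)-1\leq\prod(1+b_j)\sum b_j$ for $b_j\geq0$. This gives
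\[
\E(z-z^\circ)^2(n,x)=\E z(n,x)^2-\E z^\circ(n,x)^2
\leq Cs_\partial^2\sum_{j\leq n+N}\Ew_{x,x}\big[e^{\cV_{n+N}};S_j=S_j'\in\partial\big].
\]
By the Markov property at time $j$ and Lemma \ref{l:khas}, the right side is at most $Cs_\partial^2\log(1/\e)$, which tends to $0$. It therefore suffices to consider $z^\circ$.

\emph{Step 2: the mean.} Let $\bar z=\E z$, which is bounded by Lemma \ref{l:khas}. In \eqref{fk} with $n=N$ we have $\nu\leq2N$. During $2N$ steps, the displacement of the walk and its number of visits to $\partial$ are both $O(\sqrt N)$ in mean. Hence $\bar z(N,x)-f(\e x)\to0$ uniformly in $x$. Since $\bar z(k,\cdot)=p_{k-N}\bar z(N,\cdot)$ for $k\geq N$, Lemma \ref{l:llt} gives
\[
\bar z(k,y)-r_{\e^2k}f(\e y)\to0\qquad\text{uniformly for }\delta\leq\e^2k\leq T .
\]

\emph{Step 3: truncation.} Above $\gamma$ we have $z^\circ(k,\cdot)=(1+\zeta(k,\cdot))Pz^\circ(k-1,\cdot)$, with $\zeta=0$ on $\partial$. Iterating this relation gives
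\[
z^\circ(n,x)=\bar z(n,x)+\sum_{\ell\geq1}\ \sum_{k_1<\dots<k_\ell\leq n}\ \sum_{y_1,\dots,y_\ell}
\bar z(k_1,y_1)\prod_{i=1}^\ell p_{k_{i+1}-k_i}(y_{i+1},y_i)\,\zeta(k_i,y_i).
\]
Here $(k_{\ell+1},y_{\ell+1})=(n,x)$, and the $(k_i,y_i)$ are bulk sites above $\gamma$. The summands are orthogonal. By (H1), \eqref{pbounds} and \eqref{conv}, the term of order $\ell$ has variance at most $C^{\ell+1}/\Gamma(\frac\ell2+1)$. For fixed $\ell$, the part in which $k_1$ or one of the gaps $k_{i+1}-k_i$ is below $\delta\e^{-2}$ has variance $O(\sqrt\delta)$.

These bounds are uniform in $x$, so they also hold after averaging over $\mu_\e$. The series \eqref{chaos} admits the same truncation in $L^2$. We may therefore fix $\ell$ and $\delta$ and keep only the region where all gaps are at least $\delta\e^{-2}$. In this region every site is above $\gamma$.

\emph{Step 4: identification.} Write the remaining sum in terms of the variables $2\e\zeta(k,y)$. Their variance is $2\e^3(1+o(1))$, and $2\e^3$ is the area per site after rescaling. By Step 2 and Lemma \ref{l:llt}, the coefficients converge uniformly to the continuous kernel of \eqref{chaos}, integrated against $\mu$.

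On our region, approximate this kernel in $L^2$ by a finite linear combination of indicators of products $R_1\times\dots\times R_\ell$, where the $R_i$ are rectangles of a fixed grid with disjoint time intervals. By orthogonality, the error is small in $L^2(\PP)$, both for the discrete sum and for the multiple stochastic integral. After this replacement, the discrete sum is a fixed polynomial in the independent variables
\[
2\e\sum_{(\e^2k,\e y)\in R}\zeta(k,y),
\]
where the sum runs over bulk sites. Assumption (H1) is Lindeberg's condition for these sums, so they converge jointly to the Gaussian variables $\xi(R)$. The same grid can be used for finitely many $\ell$ and finitely many $(n,\mu_\e)$, which proves the joint convergence.
\end{proof}

\subsection{Tightness}

\begin{proposition}\label{p:tight}
Under (M), the fields $z$ are tight in $C([0,T]\times[0,L])$.
\end{proposition}

\begin{proof}
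Put $g(k,y)=(Qz(k-1,\cdot))(y)$, which depends only on the weights at times before $k$. Since $\eta-1=a\zeta+(a-1)$, Duhamel's formula for $Q$ gives $z=I+U+B+D$. Here $I(n,x)=\Ew_xf_\e(S_\nu)$ and
\begin{align*}
U(n,x)&=\sum_{k\leq n}\sum_{y\notin\partial}q_{n-k}(x,y)\,\zeta(k,y)\,g(k,y),\\
B(n,x)&=\sum_{k\leq n}\sum_{y\in\partial}q_{n-k}(x,y)\,a(y)\zeta(k,y)\,g(k,y),\\
D(n,x)&=\sum_{k\leq n}\sum_{y\in\partial}q_{n-k}(x,y)\,(a(y)-1)\,g(k,y),
\end{align*}
where all sums are restricted to sites above $\gamma$. As $|\nu-n|\leq N=o(\e^{-2})$, Donsker's theorem shows that $I$ converges uniformly to the Neumann heat flow of $f$.

Fix $p\geq2$ and let $G_n=\max_x\|z(n,x)\|_p^2$. The sums $U$ and $B$ are sums of martingale differences, for any ordering of the sites that increases with $k$. Apply the Burkholder and Minkowski inequalities to $U$ and $B$, and the Minkowski and Cauchy--Schwarz inequalities to $D$. By (M) and Lemma \ref{l:q}(a), for $n\leq(T+1)\e^{-2}$,
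\[
G_n\leq C+C\sum_{-N<k\leq n}\Big(\frac\e{\sqrt{n-k+1}}+\frac{\e^{2b}}{n-k+1}\Big)G_{k-1}.
\]
Multiply by $e^{-A\e^2n}$. The resulting convolution kernel has total mass at most $CA^{-1/2}+o(1)$, which is below $\frac12$ for large $A$. Hence $G_n\leq C$.

It follows that $\|B(n,x)\|_p\leq C\e^b\sqrt{\log(1/\e)}$. There are $O(\e^{-3})$ sites, so taking $p>3/b$ shows that $\max|B|\to0$ in probability.

Now take $(n,x),(n',x')\in\Lambda$ with $n\leq n'$, and put $d=|x-x'|+\sqrt{n'-n}$. Set $q_j=0$ for $j<0$. The geometric mean of the bounds (a) and (b) of Lemma \ref{l:q} gives
\[
\e\sum_{k>-N}\max_{y\in\Lambda_k}|q_{n-k}(x,y)-q_{n'-k}(x',y)|
\leq C\e\sqrt{n'-n}+C\e\sum_{j\leq C\e^{-2}}\frac{\sqrt d}{(j+1)^{3/4}}\leq C\sqrt{\e d}.
\]
Since the rows of $q_j$ sum to $1$, the same inequalities as above yield
\[
\|U(n,x)-U(n',x')\|_p^2+\|D(n,x)-D(n',x')\|_p\leq C\sqrt{\e d}.
\]
For $p$ large, Kolmogorov's criterion shows that $U$ and $D$ are tight.
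\end{proof}

\subsection{Proof of the theorems}\label{s:proof1}

\begin{proof}[Proof of Theorem \ref{t:dyn}]
The initial data are independent of the weights. By Skorokhod's representation theorem and conditioning, we may assume that they are deterministic and converge uniformly. Proposition \ref{p:fdd} with Dirac masses gives the finite-dimensional convergence of $z$ to $Z$. Under (M), Proposition \ref{p:tight} upgrades this to convergence in $C([0,T]\times[0,L])$. Since $Z$ is continuous and strictly positive by Proposition \ref{p:she}, we may take logarithms in both cases.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:lg}]
An inverse gamma variable of shape $\theta>2$ has mean $1/(\theta-1)$, and its variance divided by its squared mean is $1/(\theta-2)$. Hence $2\bar\omega=\e$ and $s^2=\e/(2-\e)$ in the bulk. On the boundary,
\[
a(0)=\frac1{1+(u-\frac12)\e},\qquad a(N)=\frac1{1+(v-\frac12)\e},\qquad s_\partial^2=O(\e).
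\]
For fixed $p$ and large $\theta$, the ratio of such a variable to its mean is within $C_p\theta^{-1/2}$ of $1$ in $L^p$. Thus (M) holds with $b=\frac12$, and so do (H1) and (H2). Apply Theorem \ref{t:dyn} with $\gamma(x)=x$. At lattice points, $h_\e(t,X)$ is the value of $\log z$ at the rescaled point $(t+\e X,X)$. The time shift $\e X$ disappears in the limit because the convergence is uniform.
\end{proof}

\section{The long time regime}\label{s:long}

Let $M$ be the smallest even integer with $M\geq\e^{-2}$. A \emph{block} consists of $M$ consecutive rows.

\subsection{A uniform contraction estimate}
For positive vectors, Hilbert's projective distance is $\rho(f,g)=\osc\log(f/g)$. The diameter of a matrix $\K$ with positive entries is
\[
\Delta(\K)=\max_{x,x',y,y'}\log\frac{\K(x,y)\K(x',y')}{\K(x,y')\K(x',y)} .
\]
Birkhoff's theorem \cite{Bir} states that
\begin{equation}\label{birk}
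\Delta(\K)=\sup_{f,g>0}\rho(\K f,\K g),\qquad \rho(\K f,\K g)\leq\tanh\big(\Delta(\K)/4\big)\,\rho(f,g).
\end{equation}
For $n-k\geq N$, all entries of $\K_{k,n}$ are positive, and we write $\Delta_{k,n}=\Delta(\K_{k,n})$.

If $z$ and $z'$ are positive solutions of \eqref{rec}, then each value of $z/z'$ is a weighted average of its values on the previous row. So the maximum of $z/z'$ over a row does not increase with time, and the minimum does not decrease. In particular, if both solve \eqref{rec} after time $k$, then
\begin{equation}\label{maxp}
\osc_{(n',x)\in\Lambda,\ n'\geq n}\log\frac{z(n',x)}{z'(n',x)}\leq\Delta_{k,n}.
\end{equation}

\begin{lemma}\label{l:corner}
Let $x_\pm$ be the extreme sites of $\Lambda_n$ and $y_\pm$ those of $\Lambda_k$, where $n-k\geq N$. Then
\[
\Delta_{k,n}=\log\frac{\K_{k,n}(x_-,y_-)\,\K_{k,n}(x_+,y_+)}{\K_{k,n}(x_-,y_+)\,\K_{k,n}(x_+,y_-)} .
\]
\end{lemma}

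\begin{proof}
Each one-step transfer matrix is nonnegative and bidiagonal, so its $2\times2$ minors are nonnegative. By the Cauchy--Binet formula, the same holds for $\K_{k,n}$. Thus the logarithmic cross-ratio attached to a rectangle $[x,x']\times[y,y']$ is nonnegative. It is also additive when a rectangle is cut in two, so it is maximal for the whole rectangle.
\end{proof}

\begin{lemma}\label{l:doeblin}
There are $R,c_0>0$ such that $\PP(\Delta_{k,k+M}\leq R)\geq c_0$ for all $k$ and all small $\e$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:llt} and the positivity of $r_1$, every entry of $\K_{k,k+M}$ has mean at least $c\e$. By \eqref{second}, its second moment is at most $C\e^2$. The Paley--Zygmund inequality therefore gives $c_1,c_2>0$ such that each entry exceeds $c_1\e$ with probability at least $c_2$.

The entries are increasing functions of the independent weights. By the Harris inequality, the two entries in the denominator of Lemma \ref{l:corner} both exceed $c_1\e$ with probability at least $c_2^2$. By Markov's inequality, there is $C_1$ such that each entry in the numerator exceeds $C_1\e$ with probability at most $c_2^2/4$. We may take $R=2\log(C_1/c_1)$ and $c_0=c_2^2/2$.
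\end{proof}

\begin{proposition}\label{p:sync}
For $t\geq1$ and $n-k\geq tM$, we have $\PP(\Delta_{k,n}>Ce^{-ct})\leq Ce^{-ct}$.
\end{proposition}

\begin{proof}
Between times $k$ and $n$ there are $J=\lfloor t\rfloor$ disjoint, hence independent, blocks. Call a block good if its transfer matrix has diameter at most $R$. By Lemma \ref{l:doeblin} and Hoeffding's inequality, at least $c_0J/2$ of the blocks are good, except with probability $e^{-c_0^2J/2}$.

By \eqref{birk}, any two positive solutions are at distance at most $R$ after the first good block. Each later good block multiplies their distance by at most $\tanh(R/4)<1$, and no step increases it. Hence $\Delta_{k,n}\leq R\tanh(R/4)^{c_0J/2-1}$.
\end{proof}

\subsection{Moments of the free energy}
The next bound does not depend on the shape of the initial profile.

\begin{lemma}\label{l:log}
Assume (T). Let $z$ solve \eqref{rec} after time $k$, with arbitrary deterministic positive values on the row $k$. Then for $0\leq n\leq M$,
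\[
\E\big|\log(\cZ_{k+n}/\cZ_k)\big|^4\leq C .
\]
\end{lemma}

\begin{proof}
We drop $k$ from the time indices. Let $\cF_j$ be generated by the weights up to time $j$, and consider the positive martingale
\[
W_j=\E[\cZ_n\mid\cF_j]=\sum_y\varphi_j(y)z(j,y),\qquad \varphi_j(y)=\sum_xm(x)p_{n-j}(x,y),\qquad 0\leq j\leq n.
\]
By \eqref{pbounds}, we have $c\leq\varphi_j\leq C$. So it suffices to bound $\log(W_n/W_0)$. Minkowski's inequality and the last bound in \eqref{second} give
\begin{equation}\label{l2}
\E[W_n^2\mid\cF_j]\leq C_0W_j^2 .
\end{equation}
This also holds when $j$ is a stopping time. It controls the positive part of $\log(W_n/W_0)$, and we turn to the negative part.

\emph{Step 1: a single step.} Since $\varphi_{j-1}=\varphi_jP$, the numbers
\[
\pi_j(x)=\varphi_j(x)\,(Pz(j-1,\cdot))(x)/W_{j-1}
\]
form an $\cF_{j-1}$-measurable probability vector, and $W_j/W_{j-1}=\sum_x\pi_j(x)(1+\zeta(j,x))$. The conditional variance of this ratio is $w_j=\sum_x\pi_j(x)^2s(x)^2$, which is at most $1$.

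Treating the cases $\zeta\geq-\frac12$ and $\zeta<-\frac12$ separately, we deduce from (T) that
\[
\E\log^2(1+\zeta)+\E\log^4(1+\zeta)\leq Cs^2,\qquad 0\leq-\E\log(1+\zeta)\leq Cs^2 .
\]
By concavity of the logarithm,
\[
D_j:=-\log\frac{W_j}{W_{j-1}}\leq Y_j:=-\sum_x\pi_j(x)\log(1+\zeta(j,x)).
\]
For small $\e$, the conditional mean $\bar Y_j=\E[Y_j\mid\cF_{j-1}]$ is at most $\frac12\log2$. Thus $D_j\leq2(Y_j-\bar Y_j)$ on the event $\{D_j>\log2\}$. Computing the fourth moment of a sum of independent centered variables, we obtain
\begin{equation}\label{jump}
\E\big[D_j^4\one_{D_j>\log2}\mid\cF_{j-1}\big]\leq C(w_j+w_j^2)\leq Cw_j .
\end{equation}

\emph{Step 2: halving times.} Let $\tau_0=0$. Let $\tau_{i+1}$ be the first $j\in(\tau_i,n]$ with $W_j\leq W_{\tau_i}/2$, and set $\tau_{i+1}=\infty$ if there is none. Work conditionally on $\cF_{\tau_i}$, on the event $\tau_i<\infty$. Optional stopping, the Cauchy--Schwarz inequality and \eqref{l2} give
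\[
1\leq\tfrac12+\sqrt{C_0\,\PP(\tau_{i+1}=\infty\mid\cF_{\tau_i})}.
\]
Hence $\PP(\tau_i<\infty)\leq(1-\frac1{4C_0})^i$.

For $\tau_i<j\leq\tau_{i+1}\wedge n$ we have $W_{j-1}\geq W_{\tau_i}/2$. By orthogonality of martingale increments and \eqref{l2},
\[
\E\Big[\sum_{\tau_i<j\leq\tau_{i+1}\wedge n}w_j\ \Big|\ \cF_{\tau_i}\Big]
\leq\frac4{W_{\tau_i}^2}\,\E\Big[\sum_{\tau_i<j\leq n}W_{j-1}^2w_j\ \Big|\ \cF_{\tau_i}\Big]\leq4C_0 .
\]
Define $O_i=D_{\tau_{i+1}}$ if $\tau_{i+1}<\infty$ and $D_{\tau_{i+1}}>\log2$, and $O_i=0$ otherwise. Together with \eqref{jump}, the last display gives $\E O_i^4\leq C\,\PP(\tau_i<\infty)$.

Between the times $\tau_i$ and $\tau_{i+1}\wedge n$, the process $\log W$ decreases by at most $2\log2+O_i$. Therefore
\[
\big\|\log^-(W_n/W_0)\big\|_4\leq\sum_{i\geq0}\big\|\one_{\tau_i<\infty}(2\log2+O_i)\big\|_4
\leq C\sum_{i\geq0}\PP(\tau_i<\infty)^{1/4}\leq C .\qedhere
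\]
\end{proof}

\subsection{Proof of the theorems}\label{s:proof2}

\begin{proof}[Proof of Theorem \ref{t:stat}]
(i) Fix a small $\e$. For each $n$, the diameter $\Delta_{-k,n}$ is nonincreasing in $k$, and it tends to $0$ almost surely by Proposition \ref{p:sync}. Start \eqref{rec} from constant data on the row $-k$, and normalize the solution to equal $1$ at $(0,0)$. By \eqref{maxp}, the logarithms of these solutions form a Cauchy sequence at every site as $k\to\infty$. The limit is a positive solution $z^*$ on $\Lambda$, and \eqref{maxp} also shows that it is unique.

By construction, the ratios of $z^*$ have a law which is invariant under the shift $n\mapsto n+2$. The ratios along a down-right path depend only on the weights that are not above that path. Their law is therefore stationary.

No site of a row $n\leq N$ lies strictly beyond time $N$, and $\gamma\leq N$ for every down-right path. So every solution with initial data on such a path solves \eqref{rec} after time $N$. Since $N=o(M)$, the bound on $\log(z/z^*)$ follows from \eqref{maxp} and Proposition \ref{p:sync}. This bound shows that the increments of any solution approach those of $z^*$, so the stationary measure is unique.

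(ii) Fix an integer $J\geq2$ and take $h_0\sim\mathsf P_L^{u,v}$, independent of the weights. Let $\tilde z$ be the solution started from $e^{h_0(\e x)}$ on the row $-JM$. By Theorem \ref{t:dyn}, the field $\log\tilde z-\log\tilde z(0,0)$ converges to $h(J+\cdot,\cdot)-h(J,0)$ at rescaled times $t\geq-1$. By Proposition \ref{p:stat} and the Markov property, the restriction of this limit to $t\geq0$ has the law of $h^*$, for every $J$. On the other hand, \eqref{maxp} gives
\begin{equation}\label{approx}
\sup_{(n,x)\in\Lambda,\ n\geq-M}\big|\log z^*(n,x)-\log\tilde z(n,x)+\log\tilde z(0,0)\big|\leq\Delta_{-JM,-M}.
\end{equation}
By Proposition \ref{p:sync}, the right side tends to $0$ in probability as $J\to\infty$, uniformly in $\e$. Letting $\e\to0$ and then $J\to\infty$ proves the convergence of $\log z^*$, in either of the two senses. A down-right path satisfies $|\gamma|\leq N$, so its rescaled times tend to $0$ uniformly. Hence the stationary measure along it converges to the law of $h^*(0,\cdot)$.

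(iii) By (i), the field in question is uniformly close, in probability, to $\log z^*(n_\e+\cdot,\cdot)-\log z^*(n_\e,0)$. The latter has the law of $\log z^*$, so (ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:growth}]
Let $\Theta_k=\log(\cZ^*_{kM}/\cZ^*_{(k-1)M})$. This sequence is a shift-covariant function of the i.i.d.\ blocks of weights, so it is stationary and ergodic. Let $\Theta_k^{(j)}$ be the same quantity for the solution started from constant data at time $(k-1-j)M$. It depends only on the blocks numbered $k-j,\dots,k$.

The normalized profile at time $(k-1)M$ is independent of the $k$-th block. Hence Lemma \ref{l:log} gives $\|\Theta_k\|_4+\|\Theta_k^{(j)}\|_4\leq C$. For $j\geq1$, \eqref{maxp} gives
\[
|\Theta_k-\Theta_k^{(j)}|\leq\Delta_{(k-1-j)M,(k-1)M}.
\]
Combining these bounds with Proposition \ref{p:sync} and H\"older's inequality, we obtain
\begin{equation}\label{mix}
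\|\Theta_k-\Theta_k^{(j)}\|_2\leq Ce^{-cj},\qquad |\Cov(\Theta_0,\Theta_k)|\leq Ce^{-c|k|}.
\end{equation}
The second bound follows from the first, because $\Theta_0$ is independent of $\Theta_k^{(k-1)}$ for $k\geq1$.

(i) The ergodic theorem and \eqref{mix} show that the limits exist along multiples of $M$, with
\[
M\lambda_\e=\E\Theta_1,\qquad M\sigma_\e^2=\sum_{k\in\Z}\Cov(\Theta_0,\Theta_k).
\]
Intermediate times are handled by Lemma \ref{l:log} and the Borel--Cantelli lemma.

Now apply Proposition \ref{p:fdd} to the solution $\tilde z$ of the previous proof, with $\mu_\e=2m/N$ on the relevant rows. These measures converge to the uniform law on $[0,L]$. Using \eqref{approx} as before, we see that $(\Theta_k)_{k\geq1}$ converges in finite-dimensional distributions to $(F(k)-F(k-1))_{k\geq1}$. The fourth moment bound gives the convergence of means and covariances. The bound \eqref{mix} passes to the limit and allows us to sum the covariances. Since $\e^2M\to1$, this proves that $\lambda$ and $\sigma^2$ are well defined and that (i) holds.

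(ii) First consider $z^*$, and let $J=\lfloor n_\e/M\rfloor$, so that $J/t_\e\to1$. By Lemma \ref{l:log},
\[
\log(\cZ^*_{n_\e}/\cZ^*_0)-n_\e\lambda_\e=\sum_{k=1}^J(\Theta_k-\E\Theta_k)+O(1)\qquad\text{in }L^4 .
\]
Fix $j$ and put $E_k=\Theta_k-\Theta_k^{(j)}$. For $k>j$, the variable $\Theta_k^{(k-1)}-\Theta_k^{(j)}$ is independent of $E_0$. So \eqref{mix} gives $|\Cov(E_0,E_k)|\leq Ce^{-c\max(j,|k|)}$ for all $k$, and hence
\[
J^{-1}\Var\sum_{k=1}^JE_k\leq C(j+1)e^{-cj}.
\]
The variables $\Theta_k^{(j)}$ are $j$-dependent and have bounded third moments. By the Berry--Esseen theorem for such sequences \cite{ChS}, their standardized sum is within $C_jJ\,\Sigma^{-3}$ of a standard Gaussian in Kolmogorov distance, where $\Sigma^2$ is the variance of the sum. Along any subsequence on which $\Sigma^2/J$ converges, the centered sum divided by $\sqrt J$ therefore has a Gaussian limit with that variance. When the limiting variance is $0$, this follows from Chebyshev's inequality instead. By (i), \eqref{mix} and the last display, these variances tend to $\sigma^2$ as $j\to\infty$. This proves (ii) for $z^*$.

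Finally, let $z$ be any solution with positive data on the row $0$. Consider
\[
\log(\cZ_n/\cZ_0)-\log(\cZ_n^*/\cZ_0^*).
\]
At time $n=jM$, its $L^4$ norm is at most $Cj$ by Lemma \ref{l:log}. After that time it changes by at most $\Delta_{0,jM}$, by \eqref{maxp}. Proposition \ref{p:sync} shows that this difference is tight at time $n_\e$, so it is negligible on the scale $\sqrt{t_\e}$.
\end{proof}

\end{document}
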